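# Limit Laws for the Roots of Self-Inversive Random Polynomials with Decaying Coefficients

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many roots a self-inversive random polynomial of high degree has on the unit circle when the standard deviations of its coefficients decay as $k^{s+o(1)}$. Such ensembles were introduced in quantum chaos as a way of bringing almost all the roots onto the circle. The mean number was known for Gaussian coefficients. We determine the limit law itself, without assuming the coefficients Gaussian, and for power laws we cover every $s<-1/4$. For $-1/2\le s<-1/4$ the fluctuations are governed by a non-universal series in the squared coefficients, which has the Gumbel law in the critical Gaussian case. For $-1<s<-1/2$ the number of roots off the circle, suitably normalized, converges to the local time at the origin of a random Fourier series. For $s\le-1$ it is eventually constant, even when its mean diverges.

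## 1 Introduction

The semiclassical quantization of a chaotic system often ends with a polynomial of high degree $N$ whose roots should all lie on the unit circle $\mathcal C$. A root that leaves $\mathcal C$ is a level lost by the approximation. Bogomolny, Bohigas and Leboeuf [1] modelled this situation by self-inversive polynomials with independent Gaussian coefficients. They computed the mean fraction of roots on $\mathcal C$ for arbitrary standard deviations $\sigma_k$. For equal $\sigma_k$ this mean tends to $1/\sqrt3$, and the variance is of order $1/N$. They then considered $\sigma_k=k^s$ and found that the mean fraction tends to one at $s=-1/2$.

The case of equal variances is now well understood. A central limit theorem holds for Gaussian coefficients [2–4], and the variance is known for more general ones [5,6]. For regularly varying $\sigma_k$, the most complete results are those of Kabluchko, Khoruzhenko and Marynych [7], who fix the constant term to be one. They show that the local pattern of the roots passes from a liquid to a crystal at $s=-1/2$, and they obtain the asymptotic mean fraction in the Gaussian case. These results do not say how many roots an individual polynomial loses.

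The purpose of this paper is to answer that question. To our knowledge the limit laws below are new even for Gaussian coefficients. We prove them for a general class of coefficients, with no regularity of $\sigma_k$ beyond its exponent.

Related effects are known in other Gaussian models. Long-range correlations can make a quadratic functional dominate the number of zeros of a stationary process [8,9]. The closest result is due to Buckley and Nishry [10]. They found a series of the type (3.1) below, including its Gumbel instance, for the complex zeros of Gaussian analytic functions in a disc. Those works use Wiener chaos expansions, which are not available here. We combine instead the Efron–Stein inequality [11] with Lindeberg's replacement method, brought to random polynomials in [12], and apply them one scale at a time.

In Section 2 we define the ensemble and write the number of missing roots as an integral. In Section 3 we state the theorem, work out the power laws, and give the reduction formula on which the proof rests. The proofs are in the appendices.

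## 2 Some Properties of Self-Inversive Ensembles

As in [1] we take $N$ odd. Put $M=(N-1)/2$ and
$$
P(z)=\sum_{k=0}^{M}\left(a_kz^k+\bar a_kz^{N-k}\right),\qquad a_k=\sigma_k\xi_k .\tag{2.1}
$$
We make two assumptions throughout.

- The $\xi_k$ are independent copies of a complex variable $\xi$ with a bounded density and finite moments of all orders. Moreover $\mathbb E\xi=\mathbb E\xi^2=0$ and $\mathbb E|\xi|^2=1$.
- The sequence $\sigma_k>0$ is fixed, and $\sigma_k=k^{s+o(1)}$ as $k\to\infty$.

Let $\nu$ be the fraction of the roots lying on $\mathcal C$, and let $D=N(1-\nu)$ be the number of the others. Define
$$
\lambda_k=1-\frac{2k}N,\qquad V_k=\sum_{j\le k}\sigma_j^2,\qquad V=V_M,\qquad \lambda=\Big(\frac1V\sum_{k\le M}\sigma_k^2\lambda_k^2\Big)^{1/2}.\tag{2.2}
$$
For Gaussian coefficients, the formula of [1] reads $\mathbb E\nu=\lambda$. We write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$.

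With $t=N\theta/2$, the function
$$
X=2^{-1/2}e^{-it}P(e^{i\theta})=\sqrt2\,\mathrm{Re}\sum_{k\le M}a_ke^{-i\lambda_kt}
$$
is real. Denoting $t$-derivatives by primes and identifying $\mathbb C$ with $\mathbb R^2$, set $Y=X-iX'$ and $h=X+X''$. The $k$-th coefficient contributes to $Z=(Y,h)\in\mathbb R^3$ the vector
$$
Z_k=(Y_k,h_k)=\sqrt2\,\mathrm{Re}\left[(1,\;i\lambda_k,\;1-\lambda_k^2)\,a_ke^{i(k-N/2)\theta}\right].\tag{2.3}
$$
We shall use three properties.

**(a)** The coefficient $a_0$ contributes $\sqrt2\,\bar a_0e^{it}$ to $Y$ and nothing to $h$. If $\mathbb E_0$ denotes the average over $\xi_0$ alone, then for every $f\ge0$
$$
\mathbb E_0f(Y)\le C\sigma_0^{-2}\int_{\mathbb R^2}f .\tag{2.4}
$$
Also, $Y$ almost surely never vanishes, since that would force $a_0$ to lie on a smooth curve determined by the other coefficients.

**(b)** The argument $\vartheta$ of $Y$ satisfies $\vartheta'=1-Xh/|Y|^2$. This equals $1$ at every zero of $X$, so $\vartheta$ crosses the levels $\pi/2+\pi\mathbb Z$ only upwards. Since $Y(t+\pi N)=-Y(t)$, its increment over $[0,\pi N]$ is $\pi N\nu$. Hence
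$$
1-\nu=\big\langle h\,\partial_1\ln|Y|\big\rangle ,\tag{2.5}
$$
where $\partial_1$ acts on the first coordinate of $Y$. Counting formulae of this type are classical (see e.g. [13]).

**(c)** On $\mathcal C$ the polynomial $Q_N=P-zP'(z)/N$ equals $2^{-1/2}e^{it}\bar Y$. By (b), $D$ is twice the number of zeros of $Q_N$ in the unit disc. This is a form of Cohn's theorem [14].

## 3 The Number of Roots Lying off $\mathcal C$

### 3.1 A theorem on the limit laws

The limits are built from
$$
S=\sum_{k\ge0}\sigma_k^2\left(|\xi_k|^2-1\right),\qquad F(\theta)=\sum_{k\ge0}a_ke^{ik\theta},\qquad g_v(z)=\frac1v\,e^{-|z|^2/v}.\tag{3.1}
$$
The series $S$ converges in $L^2$ when $s<-1/4$. The series $F$ converges in $L^2$ when $V_\infty=\sum\sigma_k^2$ is finite. Their partial sums are denoted by $S_k$ and $F_k$.

**Theorem.** *Let $N\to\infty$ through odd values.*

*(i) If $s<-1/4$, $V_\infty=\infty$ and $\liminf\lambda>0$, then*
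$$
\frac{2\lambda V}{1-\lambda^2}\,(\nu-\lambda)\longrightarrow S\quad\text{in }L^1 .\tag{3.2}
$$

*(ii) If $s>-1$ and $V_\infty<\infty$, then the limit $L=V_\infty\lim_{v\to0}\langle g_v(F)\rangle$ exists in $L^1$, and*
$$
\frac{D}{N(1-\lambda)}\longrightarrow L\quad\text{in }L^1 .\tag{3.3}
$$

*(iii) If $\sigma_k=O(1/k)$, in particular if $s<-1$, then almost surely $\sum a_kz^k$ extends continuously to the closed disc and has no zero on $\mathcal C$. If $n_F$ is its number of zeros in the disc, then almost surely*
$$
D=2n_F\quad\text{for all large }N.\tag{3.4}
$$

The condition on $\lambda$ in (i) says that a finite fraction of the roots is on $\mathcal C$. By Karamata's theorem it is automatic there when $\sigma_k$ is regularly varying. Since $\mathbb ES=0$, part (i) extends the mean formula of [1] to non-Gaussian coefficients, with an error smaller than the fluctuations.

The variable $S$ is never Gaussian. By Cramér's decomposition theorem each of its terms would have to be Gaussian, whereas $|\xi|^2$ is nonnegative and not constant.

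Since $g_v/\pi$ is an approximate delta function, $L$ is a multiple of the local time that the curve $F$ spends at the origin. For Gaussian coefficients we show in Appendix D that
$$
\mathbb EL=1,\qquad 1<\mathbb EL^2=\Big\langle\frac{V_\infty^2}{V_\infty^2-|\sum_k\sigma_k^2e^{ik\theta}|^2}\Big\rangle<\infty .\tag{3.5}
$$
In this regime, therefore, the number of missing roots does not concentrate around its mean.

### 3.2 The power-law ensembles

Take $\sigma_k=(k+1)^s$. After a trivial factor $z$ is removed, this is the family considered in [1]. The theorem covers every $s<-1/4$.

For $-1/2<s<-1/4$, Riemann sums give $\lambda\to\lambda_\infty=[(s+1)(2s+3)]^{-1/2}$, and (3.2) becomes
$$
(N/2)^{1+2s}(\nu-\lambda)\longrightarrow(1+2s)\,\frac{1-\lambda_\infty^2}{2\lambda_\infty}\,S .
$$
The fluctuations are much larger than the $N^{-1/2}$ found for equal variances.

For $s=-1/2$ put $\ell=\ln(N/2)$ and let $\gamma$ be Euler's constant. Then $V=\ell+\gamma+O(1/N)$ and $V(1-\lambda^2)=3/2+O(\ell/N)$. Expanding $\lambda$ and using (3.2), we get
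$$
\nu=1-\frac{3}{4\ell}+\frac1{\ell^2}\left[\frac34\,(S+\gamma)-\frac9{32}+o(1)\right],\tag{3.6}
$$
where $o(1)$ tends to zero in $L^1$. The first two terms are the mean found in [1]. The third depends on the law of $\xi$, although the local pattern of the roots is universal at this exponent [7].

For Gaussian $\xi$, the sum $\sum_{k<n}|\xi_k|^2/(k+1)$ has the law of the largest of $n$ independent standard exponential variables. Hence $S+\gamma$ has the Gumbel distribution function $\exp(-e^{-x})$.

For $-1<s<-1/2$, the normalization $N(1-\lambda)$ in (3.3) is of order $N^{2+2s}$. At $s=-1$ the Gaussian mean of $D$ grows as $(12/\pi^2)\ln N$, yet $D$ is eventually constant by (3.4). The mean is then produced by rare polynomials.

### 3.3 Reduction to the coefficients of low order

Parts (i) and (ii) both follow from one formula, in which the coefficients beyond an index $K$ have been averaged out. Put $\beta=1+2s$, so that $\sigma_k^2=k^{\beta-1+o(1)}$. For $-1<\beta<1/2$ choose
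$$
\begin{aligned}
\beta\le0:&\quad \varepsilon=(1+\beta)/12,&&K=\lfloor N^{1-\varepsilon}\rfloor,&&\eta=N^{\beta/2-\varepsilon};\\
\beta>0:&\quad \varepsilon=(1-2\beta)/10,&&K=\lfloor N^{\varepsilon}\rfloor,&&\eta=N^{-2}V^{1/2}.
\end{aligned}
$$
Define
$$
b_k=\sum_{k<j\le M}\sigma_j^2(1-\lambda_j^2),\qquad T_\psi=V+\eta^2-b_K\sin^2\psi,\qquad \Lambda_k(T)=\langle g_{T-V_k}(F_k)\rangle .
$$
We write $O_1(x)$ for a random variable whose $L^1$ norm is $O(x)$.

**Proposition.** *For some $c>0$,*
$$
1-\nu=b_K\int_0^{2\pi}\frac{d\psi}{2\pi}\,\cos^2\psi\;\Lambda_K(T_\psi)+O_1\big(N^{-|\beta|-c}\big).\tag{3.7}
$$

Roughly speaking, roots leave $\mathcal C$ where the slowly varying part $F_K$ is small compared with the remaining terms. If $V_\infty=\infty$, the Gaussian kernel in $\Lambda_K$ can be widened and expanded, and Parseval's identity produces $S$. If $V_\infty<\infty$, the kernel shrinks to a point and produces $L$.

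Appendix A contains the common tools. The Proposition is proved in Appendices B and C, and the Theorem in Appendices D and E.

## 4 Concluding remarks

We have found the limit law of the number of roots on $\mathcal C$ for the ensembles that were proposed to restore unitarity in a statistical sense. At $s=-1/2$ a typical polynomial still loses about $3N/(4\ln N)$ roots. Under the condition of (iii) it loses only a bounded number. For Gaussian coefficients it then loses none with positive probability, since $|a_0|$ may exceed $\sup|F-a_0|$.

The theorem does not treat $s\ge-1/4$, where $S$ diverges for power laws and Gaussian fluctuations are to be expected. Nor does it treat the borderline $s=-1$ with $k\sigma_k$ unbounded. Real or discrete coefficients would require a substitute for (2.4).

## Appendix A

Constants may depend on the law of $\xi$ and on the sequence $(\sigma_k)$. Since $2k/N\le1-\lambda_k^2\le4k/N$, for $-1<\beta<1/2$ we have
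$$
\begin{gathered}
V_{2n}-V_n=n^{\beta+o(1)},\qquad V_n=n^{\max(\beta,0)+o(1)},\qquad b_K=N^{\beta+o(1)},\\
V(1-\lambda^2)-b_K=K^{1+\beta+o(1)}/N,\qquad H_n:=\frac1N\Big(\sum_{k\le n}k^2\sigma_k^2\Big)^{1/2}=\frac{n^{1+\beta/2+o(1)}}N .
\end{gathered}\tag{A.1}
$$
By Rosenthal's inequality, every $L^p$ norm of $\sum_{k\le n}h_k$ is $O(H_n)$.

**1. Averaging out a block.** Let $W=\sum_{j\le n}W_j$, where
$$
W_j=\mathrm{Re}(c_j\xi_je^{i\omega_j\theta})\in\mathbb R^d,\qquad |c_j|\le C\sigma_j,
$$
and $\omega_j-j$ does not depend on $j$. Both $Z$ and $F_n$ have this form.

For a block $B=(k,n]$ with $k\ge0$, put $\sigma_B=\max_B\sigma_j$ and $V_B=V_n-V_k$. The covariance of $\sum_BW_j$ does not depend on $\theta$, because $\mathbb E\xi^2=0$. Let $G$ be a centred Gaussian vector with this covariance, and set $\varphi^B(z)=\mathbb E\varphi(z+G)$.

A *hybrid* $\tilde W$ is obtained from $W$ by replacing some of the $\xi_j$, $j\in B$, by independent standard complex Gaussians, and multiplying one variable of the block by a number in $[0,1]$.

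**Lemma 1.** *Let $\varphi$ be smooth with polynomially bounded derivatives. Suppose that, for all $\theta$ and all hybrids, $(\mathbb E_0|\nabla^r\varphi(\tilde W)|^2)^{1/2}$ has $L^4$ norm at most $m_r$, for $r=1,2,3$. Then for every $\delta>0$*
$$
\big\|\langle\varphi(W)\rangle-\langle\varphi^B(W_{\le k})\rangle\big\|_1\le C_\delta\,n^\delta\,\sigma_B\big(m_1+V_B^{1/2}m_2+V_Bm_3\big).
$$

*Proof.* Let $\Phi=\langle\varphi(W)\rangle$, and let $\Phi_j$ be its value at $\xi_j=0$. The Efron–Stein inequality gives
$$
\mathbb E\,\mathrm{Var}(\Phi\mid\xi_0,\dots,\xi_k)\le\sum_{j\in B}\mathbb E(\Phi-\Phi_j)^2 .
$$
By Taylor's formula, $\Phi-\Phi_j=\langle\nabla\varphi(W)\cdot W_j\rangle+R_j$ with $\mathbb ER_j^2\le C\sigma_j^4m_2^2$. The functions $e^{i\omega_j\theta}$ are orthonormal, so Bessel's inequality gives
$$
\sum_{j\in B}\langle\nabla\varphi(W)\cdot W_j\rangle^2\le C\sigma_B^2\max_{j\in B}|\xi_j|^2\,\langle|\nabla\varphi(W)|^2\rangle .
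$$
Average first over $\xi_0$, and use $\|\max_B|\xi_j|\|_4\le C_\delta n^\delta$. The conditional variance thus has mean at most $C_\delta n^{2\delta}\sigma_B^2(m_1^2+V_Bm_2^2)$.

To compute the conditional mean, replace the $\xi_j$, $j\in B$, by Gaussians one at a time. The Taylor terms of orders one and two agree. The total error in $L^1$ is therefore at most $C\sum_B\sigma_j^3m_3\le C\sigma_BV_Bm_3$. ∎

**2. The smoothed logarithm.** Let $U_\Sigma$ be the convolution of $\ln|\cdot|$ with the centred Gaussian law of covariance $\Sigma$ on $\mathbb R^2$. By Newton's theorem,
$$
\nabla U_{\rho^2I}(y)=\frac{y}{|y|^2}\big(1-e^{-|y|^2/2\rho^2}\big),\qquad |\nabla^rU_{\rho^2I}(y)|\le C_r(\rho+|y|)^{-r}\quad(r\ge1).\tag{A.2}
$$
If $\Sigma\ge\rho^2I$, a further convolution shows that
$$
\|\nabla^rU_\Sigma\|_\infty\le C_r\rho^{-r},\qquad \int_{\mathbb R^2}|\nabla^3U_\Sigma|\le C/\rho .\tag{A.3}
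$$
Put $\varphi(Y,h)=h\,\partial_1U_{\eta^2I}(Y)$. From (2.4), (2.5) and (A.2),
$$
1-\nu=\langle\varphi(Z)\rangle+O_1\big(\eta H_M\sigma_0^{-2}\big).\tag{A.4}
$$

For the block $(k,M]$, Eq. (2.3) gives $\mathrm{Cov}(h,Y)=(b_k,0)$. Gaussian integration by parts then gives
$$
\varphi_k:=\varphi^{(k,M]}=h\,\partial_1U_k(Y)+b_k\,\partial_1^2U_k(Y),\tag{A.5}
$$
where $U_k=U_{\Sigma_k}$ and $\Sigma_k=\mathrm{diag}(V-V_k+\eta^2,\;V-V_k-b_k+\eta^2)$. Since $\lambda_j\ge1/2$ for $j\le N/4$,
$$
\Sigma_k\ge\tfrac14\,(V_n-V_k)\,I\qquad(k\le n\le N/4).\tag{A.6}
$$

**3. Averaging over the fast phase.** The Fourier transform of $\partial_1^2U_K$ is $2\pi w_1^2|w|^{-2}e^{-w\cdot\Sigma_Kw/2}$. Averaging it over rotations and inverting, we obtain
$$
\int_0^{2\pi}\frac{d\psi}{2\pi}\,\partial_1^2U_K(\sqrt2\,e^{i\psi}\bar z)=\int_0^{2\pi}\frac{d\psi}{2\pi}\,\cos^2\psi\;g_{T_\psi-V_K}(z).
$$
The function $\partial_1^2U_K(Y_{\le K}(t))$ has period $\pi N$. In its average we may therefore replace $t$ by $t+\psi$ and average over $\psi\in[0,2\pi]$ as well. Write
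$$
Y_{\le K}(t+\psi)=y+\Delta,\qquad y=\sqrt2\,e^{i(t+\psi)}\overline{F_K(\theta)} .
$$
By (2.3), the $k$-th coefficient contributes $O(k|a_k|/N)$ to $\Delta$. So $\Delta$ does not involve $\xi_0$, and $\mathbb E|\Delta|^2\le CH_K^2$.

We bound $\partial_1^2U_K(y+\Delta)-\partial_1^2U_K(y)$ by the mean value theorem, either with or without (2.4). This gives
$$
\langle\partial_1^2U_K(Y_{\le K})\rangle=\int_0^{2\pi}\frac{d\psi}{2\pi}\cos^2\psi\;\Lambda_K(T_\psi)+O_1\Big(H_K\min\Big\{\sigma_0^{-2}\!\int|\nabla^3U_K|,\;\|\nabla^3U_K\|_\infty\Big\}\Big).\tag{A.7}
$$

## Appendix B

Here we prove (3.7) for $-1<\beta\le0$. Put $\rho^2=(V_{2K}-V_K)/4$. Then $\Sigma_K\ge\rho^2I$ by (A.6), and $H_K/\rho=N^{-\varepsilon+o(1)}$ by (A.1).

**1.** The error in (A.4) is $N^{\beta-\varepsilon+o(1)}$. By (A.2),
$$
|\nabla^r\varphi|\le C\eta^{1-r}\,\frac{1+|h|/\eta}{\eta+|Y|},
$$
and (2.4) gives $\mathbb E_0(\eta+|Y|)^{-2}\le C\ln N$. Lemma 1 therefore applies to $B=(K,M]$ with $m_r=C\eta^{1-r}(1+H_M/\eta)\sqrt{\ln N}$. We have
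$$
\sigma_B\le N^{(\beta-1)/2+\varepsilon+o(1)},\qquad H_M/\eta=N^{\varepsilon+o(1)},\qquad V_B/\eta^2\le N^{3\varepsilon+o(1)} .
$$
The error in Lemma 1 is at most $N^{(\beta-1)/2+5\varepsilon+o(1)}=N^{\beta-\varepsilon+o(1)}$. Hence
$$
1-\nu=J+b_K\langle\partial_1^2U_K(Y_{\le K})\rangle+O_1\big(N^{\beta-\varepsilon+o(1)}\big),\qquad J=\langle h_{\le K}\,\partial_1U_K(Y_{\le K})\rangle .
$$
By (A.7) and (A.3), the second term equals the main term of (3.7) up to $O_1(b_KH_K/\rho)=O_1(N^{\beta-\varepsilon+o(1)})$. It remains to bound $J$.

**2.** Let $J^\circ$ be defined as $J$, with $U_K$ replaced by the isotropic function $U^\circ=U_{vI}$, where $v=V-V_K+\eta^2$. The two covariances differ by $b_K$ in one diagonal entry. The heat equation and (A.3) therefore give $\int|\partial_1U^\circ-\partial_1U_K|\le Cb_K/\rho$. By (2.4),
$$
\mathbb E|J-J^\circ|\le Cb_KH_K/\rho=N^{\beta-\varepsilon+o(1)} .
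$$

**3.** We claim that $J^\circ\ge0$. Let $\zeta$ be an independent centred complex Gaussian with $\mathbb E|\zeta|^2=v$. Consider the polynomial (2.1) with coefficients $a_0+\zeta,a_1,\dots,a_K,0,\dots,0$. Adding $\zeta$ leaves $h$ unchanged and adds to $Y$ a Gaussian vector of covariance $vI$. By (2.5), $J^\circ$ is the $\zeta$-average of the fraction of the roots of this polynomial lying off $\mathcal C$. This proves the claim.

It is thus enough to bound the mean of $J^\circ$. For $1\le k\le K$, the variable $h_k$ is centred and independent of $Y_{\le K}-Y_k$. Hence
$$
\big|\mathbb E[h_k\,\partial_1U^\circ(Y_{\le K})]\big|\le\mathbb E\big[|h_k||Y_k|\big]\,\sup_y\mathbb E_0|\nabla^2U^\circ(y+Y_0)|\le C\,\frac kN\,\sigma_k^2\ln N ,
$$
by (A.2) and (2.4). Summing over $k$,
$$
\mathbb E|J^\circ|=\mathbb EJ^\circ\le K^{1+\beta+o(1)}/N=N^{\beta-\varepsilon(1+\beta)+o(1)} .
$$
This proves (3.7) for $\beta\le0$.

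## Appendix C

We now prove (3.7) for $0<\beta<1/2$. The formula is unchanged when $\eta$ and all the $\sigma_k$ are multiplied by one constant, so we normalize $V=1$. Then $\eta=N^{-2}$ and $\sigma_k^2=(k+1)^{\beta-1}N^{-\beta+o(1)}$, uniformly in $k\le M$. The error in (A.4) is at most $N^{-2+\beta+o(1)}$.

In Fourier form,
$$
\varphi(Y,h)=\frac h{2\pi i}\int_{\mathbb R^2}\frac{w_1}{|w|^2}\,e^{-\eta^2|w|^2/2}\,e^{iw\cdot Y}\,dw .
$$
We split $\varphi=\varphi^<+\varphi^>$ according to whether $|w|\le N^\varepsilon$ or $|w|>N^\varepsilon$.

**1. The part $\varphi^>$.** The function $\chi(u)=\mathbb Ee^{i\mathrm{Re}(u\xi)}$ satisfies $|\chi(u)|\le\exp(-c\min(|u|^2,1))$. This follows from Taylor's formula near the origin and the Riemann–Lebesgue lemma. By (2.3),
$$
w\cdot Y(\theta)+w'\cdot Y(\theta')=\sum_k\mathrm{Re}(u_k\xi_k),
$$
where
$$
u_k=\sqrt2\,\sigma_k\Big[(w_1+i\lambda_kw_2)e^{i(k-N/2)\theta}+(w_1'+i\lambda_kw_2')e^{i(k-N/2)\theta'}\Big].
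$$
Let $d$ be the distance between $\theta$ and $\theta'$ on the circle, and put $R^2=|w|^2+|w'|^2$.

For $N/8<k\le N/4$ we have $\sigma_k^2=N^{-1+o(1)}$ and $\lambda_k\ge1/2$. In the sum of $|u_k|^2/\sigma_k^2$ over these $k$, the square terms give at least $cNR^2$. By Abel summation the cross terms give $O(R^2/d)$. So if $d\ge C_0/N$ with $C_0$ large, or if $w'=0$, the sum is at least $cNR^2/2$. As $|u_k|^2\le R^2N^{-1+o(1)}$ in this range,
$$
\sum_k\min(|u_k|^2,1)\ge N^{-o(1)}\min(R^2,N).
$$

Now expand $h(\theta)h(\theta')$ into $O(N^2)$ products of two terms. In each product all but two of the factors $\chi(u_k)$ survive. Under the same conditions we thus get
$$
\Big|\mathbb E\Big[h(\theta)h(\theta')\,e^{iw\cdot Y(\theta)+iw'\cdot Y(\theta')}\Big]\Big|\le e^{-N^\varepsilon}\qquad(R\ge N^\varepsilon,\ N\text{ large}).\tag{C.1}
$$
Since $\int|w|^{-1}e^{-\eta^2|w|^2/2}dw=O(N^2)$, it follows that
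$$
\mathbb E[\varphi^>(Z(\theta))\,\varphi^>(Z(\theta'))]=O(N^{-10})\qquad(d\ge C_0/N).
$$

For the remaining pairs we use Cauchy–Schwarz. The quantity $\mathbb E\varphi^>(Z)^2$ is a double integral over $w,w'$ containing $\mathbb E[h^2e^{i(w-w')\cdot Y}]$. The region $|w-w'|>N^\varepsilon$ is negligible by (C.1). In the other region we use $\mathbb Eh^2\le1$ and $2/(|w||w'|)\le|w|^{-2}+|w'|^{-2}$. This gives $\mathbb E\varphi^>(Z)^2\le CN^{2\varepsilon}\ln N$.

The pairs with $d<C_0/N$ have measure $O(1/N)$. Therefore
$$
\langle\varphi^>(Z)\rangle=O_1\big(N^{-1/2+\varepsilon+o(1)}\big).
$$

**2. The highest block.** Put $n=\lfloor N/8\rfloor$ and $B=(n,M]$. We have $|\nabla^r\varphi^<|\le CN^{(r+1)\varepsilon}(1+|h|)$ and $\sigma_B=N^{-1/2+o(1)}$. Lemma 1 replaces $\langle\varphi^<(Z)\rangle$ by $\langle(\varphi^<)^B(Z_{\le n})\rangle$, with error at most $N^{-1/2+4\varepsilon+o(1)}=N^{-\beta-\varepsilon+o(1)}$.

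By (A.6), $\Sigma_k\ge N^{-o(1)}I$ for all $k\le n$. The Fourier formula then shows that $|(\varphi^>)^B|\le C(1+|h|)N^{-10}$. Hence
$$
1-\nu=\langle\varphi_n(Z_{\le n})\rangle+O_1\big(N^{-\beta-\varepsilon+o(1)}\big).
$$

**3. The intermediate blocks.** For $k\le n$, Eqs. (A.3) and (A.5) give $|\nabla^r\varphi_k|\le N^{o(1)}(1+|h|)$ for $r=2,3$. The function $\varphi_k$ is even, so also $|\nabla\varphi_k(z)|\le N^{o(1)}|z|(1+|z|)$.

Take a block $B=(k,k']$ with $K\le k<k'\le\min(2k,n)$. Then $(\varphi_{k'})^B=\varphi_k$. Lemma 1 applies with $m_2=m_3=N^{o(1)}$ and
$$
m_1=N^{o(1)}V_{k'}^{1/2}=(k/N)^{\beta/2}N^{o(1)} .
$$
Its error is at most $k^{\beta-1/2}N^{-\beta+o(1)}$. Summing over dyadic blocks from $K$ to $n$, we obtain
$$
1-\nu=\langle\varphi_K(Z_{\le K})\rangle+O_1\big(N^{-\beta-\varepsilon(1/2-\beta)+o(1)}\big).
$$

Finally, $H_K\le K/N\le N^{-9/10}$. By (A.3), both the first term of (A.5) and the error in (A.7) are $O_1(H_KN^{o(1)})$. This proves (3.7) for $\beta>0$.

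## Appendix D

This appendix deduces parts (i) and (ii) of the Theorem.

**1. Changing the cut-off.**

**Lemma 2.** *Let $-1<\beta\le0$ and $1\le k\le n$. If $T-V_n\ge(V_{2n}-V_n)/4$, then*
$$
\|\Lambda_n(T)-\Lambda_k(T)\|_1\le Ck^{-(1+\beta)/3},
$$
*with $C$ independent of $k$, $n$ and $T$.*

*Proof.* Consider first a block $B=(k,k']$ with $k'\le\min(2k,n)$, and put $v=T-V_{k'}$. Then
$$
v\ge(V_{2k'}-V_{k'})/4=k^{\beta+o(1)} .
$$
Apply Lemma 1 to $W=F_{k'}$ and the function $g_v$, for which $(g_v)^B=g_{T-V_k}$. The bounded density of $a_0$ gives $\mathbb E_0|\nabla^rg_v|^2\le Cv^{-1-r}$. The error is therefore at most
$$
k^{o(1)}\sigma_B\big(v^{-1}+V_B^{1/2}v^{-3/2}+V_Bv^{-2}\big)\le k^{-(1+\beta)/2+o(1)} .
$$
Summing over dyadic blocks finishes the proof. ∎

By (A.6), when $\beta\le0$ the hypothesis of Lemma 2 holds for $n=K$ and $T=T_\psi$.

**2. Part (i).** Here $0\le\beta<1/2$. By (A.1) and $\liminf\lambda>0$, uniformly in $\psi$,
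$$
b_K=V(1-\lambda^2)\big(1+O(N^{-\beta-c})\big),\qquad T_\psi=V(\cos^2\psi+\lambda^2\sin^2\psi)\big(1+O(N^{-\beta-c})\big).\tag{D.1}
$$
If $\beta>0$, put $k=K$. If $\beta=0$, put $k=\lceil V^9\rceil$, which is less than $K$ for large $N$. In the second case Lemma 2 replaces $\Lambda_K(T_\psi)$ by $\Lambda_k(T_\psi)$ at a cost $O_1(V^{-3})$. In both cases $k\to\infty$ and $V_k^2=o(V)$.

Expand the exponential in $g_{T-V_k}$. We have $\langle|F_k|^2\rangle=V_k+S_k$ by Parseval's identity, and $\mathbb E|F_k|^4\le CV_k^2$. Thus
$$
\Lambda_k(T_\psi)=\frac1{T_\psi}-\frac{S_k}{T_\psi^2}+O_1\Big(\frac{V_k^2}{V^3}\Big).
$$
Insert this in (3.7), and use (D.1), the convergence $S_k\to S$, and the integrals
$$
\int_0^{2\pi}\frac{d\psi}{2\pi}\frac{\cos^2\psi}{\cos^2\psi+\lambda^2\sin^2\psi}=\frac1{1+\lambda},\qquad
\int_0^{2\pi}\frac{d\psi}{2\pi}\frac{\cos^2\psi}{(\cos^2\psi+\lambda^2\sin^2\psi)^2}=\frac1{2\lambda}.
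$$
The result is
$$
1-\nu=1-\lambda-\frac{1-\lambda^2}{2\lambda V}\,\big(S+o(1)\big)+O_1(N^{-\beta-c}),
$$
with $o(1)\to0$ in $L^1$. Since $(1-\lambda^2)/V=N^{-\beta+o(1)}$, the last error is negligible, and (3.2) follows.

**3. Part (ii).** Here $-1<\beta\le0$. By Lemma 2, $\Lambda_k(V_\infty)$ converges in $L^1$ to a limit $\Lambda_\infty$. If $(n,T)$ satisfies the hypothesis of that lemma and $k\le n$, then
$$
\|\Lambda_n(T)-\Lambda_\infty\|_1\le Ck^{-(1+\beta)/3}+\|\Lambda_k(T)-\Lambda_k(V_\infty)\|_1 .\tag{D.2}
$$
For fixed $k$, the last term tends to zero as $T\to V_\infty$. Indeed, $g_v(z)$ is continuous in $v>0$, uniformly in $z$.

First take $T=V_\infty+v$ and let $n\to\infty$, so that $\Lambda_n(T)\to\langle g_v(F)\rangle$. Letting $v\to0$ and then $k\to\infty$ in (D.2) shows that $\langle g_v(F)\rangle\to\Lambda_\infty$. Thus $L$ exists and equals $V_\infty\Lambda_\infty$.

Next, dominated convergence gives $\lambda\to1$. Hence $T_\psi\to V_\infty$ uniformly in $\psi$, and (A.1) gives $b_K\sim2V_\infty(1-\lambda)$. By (D.2), $\Lambda_K(T_\psi)\to\Lambda_\infty$ in $L^1$, uniformly in $\psi$. The error in (3.7) is $o(b_K)$, and (3.3) follows.

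**4. The Gaussian moments.** For Gaussian coefficients, direct integration gives $\mathbb Eg_v(F)=1/(V_\infty+v)$ and
$$
\mathbb E\big[g_v(F(\theta))\,g_{v'}(F(0))\big]=\frac1{(V_\infty+v)(V_\infty+v')-|\sum_k\sigma_k^2e^{ik\theta}|^2}.
$$
Moreover, as $\theta\to0$,
$$
V_\infty^2-\Big|\sum_k\sigma_k^2e^{ik\theta}\Big|^2\ge\sigma_0^2\sum_k\sigma_k^2(1-\cos k\theta)\ge|\theta|^{-\beta+o(1)} ,
$$
and the left side is positive for $0<\theta<2\pi$. Since $-\beta<1$, its reciprocal is integrable. By monotone convergence $\langle g_v(F)\rangle$ is Cauchy in $L^2$ as $v\to0$, and (3.5) follows.

## Appendix E

We finally prove part (iii), assuming $\sigma_k=O(1/k)$.

**1. Uniform convergence.** We have
$$
Q_N(z)=\sum_{k\le M}\Big[\Big(1-\frac kN\Big)a_kz^k+\frac kN\,\bar a_kz^{N-k}\Big].
$$
Let $2^j\le M<2^{j+1}$. Both $F_{2^{j+1}}-F_{2^j}$ and $Q_N(e^{i\theta})-F_{2^j}$ have degree $O(2^j)$. At each point their $L^8$ norms are $O(2^{-j/2})$.

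By Bernstein's inequality, a trigonometric polynomial $p$ of degree $n$ satisfies $\sup|p|^8\le Cn\langle|p|^8\rangle$. The suprema of the two differences therefore have eighth moments $O(2^{-3j})$. Only $2^j$ values of $N$ correspond to each $j$. By Borel–Cantelli, almost surely $F$ is continuous and $Q_N\to F$ uniformly on $\mathcal C$, hence also in the disc.

By property (c) and Rouché's theorem, it remains to show that $F$ does not vanish on $\mathcal C$. As $a_0$ has a density and is independent of $G=F-a_0$, it is enough to show that the curve $G$ almost surely has zero area. We use a covering argument in the manner of Talagrand [15].

**2. The curve has zero area.** For a dyadic arc $I=[\theta_0,\theta_0+r]$ put
$$
G_I(x)=\frac{G(\theta_0+rx)-G(\theta_0)}{\sqrt r},\qquad0\le x\le1 .
$$
The bound on $\sigma_k$ gives $\mathbb E|G_I(x)-G_I(x')|^4\le C|x-x'|^2$. By Kolmogorov's criterion, these processes are tight in $C[0,1]$ and $\mathbb E\sup|G_I|^4\le C$.

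Each $\xi_k$ enters $G_I$ with a coefficient $O(\sqrt r)$. By Lyapunov's theorem, every limit of $G_I$ as $r\to0$ is a centred Gaussian process. Such a process gives positive probability to every ball around the origin of $C[0,1]$.

Fix $\delta>0$ and $\theta$, and let $I_j$ be the dyadic arcs containing $\theta$. By the preceding remarks, the event $\liminf_j\sup|G_{I_j}|\le\delta$ has positive probability. It is unaffected by changing finitely many $\xi_k$, so it has probability one.

Call $I$ *good* if $\sup|G_I|<2\delta$. Cover the circle by the maximal good arcs of generation at most $j$, together with the arcs of generation $j$ not contained in any of them. The images of the good arcs have total area at most $8\pi^2\delta^2$. By Cauchy–Schwarz, the images of the other arcs have expected total area at most
$$
C\int_0^{2\pi}\mathbb P\big(\text{none of }I_0(\theta),\dots,I_j(\theta)\text{ is good}\big)^{1/2}\,d\theta ,
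$$
which tends to zero as $j\to\infty$. Since $\delta$ is arbitrary, the area of the curve is almost surely zero. This completes the proof of the Theorem.
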